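\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\uni}{\mathcal U}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof for Size-Constrained Non-Monotone Submodular
Maximization in One Pass and Deterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of a nonnegative submodular function, not
necessarily monotone, over sets of at most $k$ out of $n$ elements. Chen and
Kuhnle proved that a deterministic single-pass algorithm can reach ratio
$12+8\sqrt2+\eps\approx 23.31+\eps$ in $O(n)$ time and
$O(k\log k\log(1/\eps))$ memory. We give a half-page proof of a stronger
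statement: two queues and two counters suffice for ratio $6+4\sqrt2<11.657$,
with $2k+1$ stored elements and constant time per arrival. A second short
argument gives a deterministic $(e+\eps)$-approximation in $O_\eps(n)$ time,
which removes a logarithmic factor from their offline result.
\end{abstract}

\textbf{Keywords:} Submodular Maximization, Streaming Algorithms,
Deterministic Algorithms, Linear Time

\section{Introduction}

Selecting a few representative items from a large collection is often modeled
by an objective with diminishing returns. When the objective penalizes
redundancy, an extra item can lower the value, so monotonicity cannot be
assumed. For very large collections, one also wants to read each item once,
spend constant time on it, and store little more than the solution.

\textbf{Submodularity and Problem Definition.}
Let $\uni$ be a set of $n$ elements and $f:2^{\uni}\to\mathbb R_{\ge0}$. Write
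$\delta_T(S)=f(S\cup T)-f(S)$ and $\delta_u(S)=\delta_{\{u\}}(S)$. The function
$f$ is \emph{submodular} if $\delta_u(S)\ge\delta_u(T)$ whenever
$S\subseteq T$ and $u\notin T$. Given such an $f$ and an integer
$1\le k\le n$, problem SMCC asks for a set $O$ of at most $k$ elements that
maximizes $f$; we put $\opt=f(O)$. An algorithm has \emph{ratio} $\rho$ if it
outputs a set $S$ with $|S|\le k$ and $\opt\le\rho f(S)$. As in \cite{CK}, a
query to $f$ costs one operation.

\textbf{The Theorem of Chen and Kuhnle.}
The main streaming result of \cite[Theorem 3]{CK} provides, for all
$b,\eps>0$, a deterministic single-pass algorithm for SMCC with ratio
\begin{equation}\label{eq:old}
(2b+4)(1+\beta/b)+\eps,
\end{equation}
time $O(n)$, and memory $O(k\log k\log(1/\eps))$. Here $\beta\ge1$ is the
competitive ratio of a subroutine for unconstrained maximization, and they
supply one with $\beta=4$. Besides the analysis of that subroutine, the proof
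takes six lemmas and three claims. Most of these control the effect of
deleting old elements. This leads to the question:
\textit{Can old elements be deleted with no loss in the ratio and no extra
work in the proof?}

\begin{table}[t]
\centering
\caption{Deterministic algorithms for SMCC that read the input once.}
\label{tab:cmp}
\medskip
\begin{tabular}{llll}
\toprule
Reference & Ratio & Queries & Memory\\
\midrule
\cite{AEFNS} with \cite{K19} & $5+\eps$ & $O_\eps(n\log k)$ & $O(k/\eps^2)$\\
\textsc{LinearCard} \cite{CK} & $6+4\sqrt2$ & $O(n)$ & all accepted elements\\
\textsc{QuickSwapNM} \cite{BDKP} & $6+4\sqrt2$ & $O(n)$ & all accepted elements\\
\textsc{LinearStream} \cite{CK} & $12+8\sqrt2+\eps$ & $O(n)$ & $O(k\log k\log(1/\eps))$\\
\midrule
\textsc{TwoQueues}, Alg.~\ref{alg:queue} & $6+4\sqrt2$ & $O(n)$ & $O(k)$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Contributions.}
We show that they can, provided that the acceptance threshold is based on the
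\emph{sum of the gains accepted so far} instead of the value of the stored
set. We therefore prove the guarantee with a simpler algorithm,
\textsc{TwoQueues}, and do not reanalyze the pseudocode of \cite{CK}.
Theorem~\ref{thm:stream} gives \eqref{eq:old} for every $b>0$ with $\beta=1$
and $\eps=0$, in one pass, $O(n)$ time, and $O(k)$ memory. The proof needs no
subroutine and no estimate of what a deletion does to $f$. It also covers the
$11.657$-approximation of \cite[Theorem 2]{CK}. See Table~\ref{tab:cmp}.

Chen and Kuhnle have two further results: ratio $4+O(\eps)$ in linear time, and
ratio $e+\eps$ in $O_\eps(n\log k)$ time. Theorem~\ref{thm:offline} gives ratio
$e+\eps$ in $O_\eps(n)$ time. Since $e+1<4$, this implies both results as far
as the dependence on $n$ and $k$ is concerned, and it settles two questions
from the conclusion of \cite{CK}. Its hidden constant is far larger than
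theirs, so this second theorem is of theoretical interest only.

\subsection{Related Work}

\textbf{The Algorithms of \cite{CK}.}
Our starting point is \textsc{LinearCard}. It offers each element to the better
of two disjoint sets $S$, accepts it if the gain exceeds $bf(S)/k$, and finally
keeps the last $k$ elements of a set. The threshold and the use of the last $k$
elements come from the monotone case \cite{K21,LFKK}. Two disjoint sets were
used against non-monotonicity in \cite{K19,HCCW}. To save memory,
\textsc{LinearStream} deletes old elements in large batches. A deletion can
move $f(S)$ in either direction, and the threshold moves with it. The batch
sizes and the unconstrained subroutine are there to control this movement.

\textbf{Weights Fixed on Arrival.}
Recording the gain of an element when it arrives is the idea behind the
swapping algorithm of Chakrabarti and Kale \cite{ChK}. The two telescoping
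bounds in Step 1 of our proof are standard in that line of work; see also
\cite{CGQ}. Swapping algorithms evict the \emph{lightest} element and charge
rejected elements to the survivors. Balkanski et al.\ \cite{BDKP} combine
swapping with two disjoint sets and obtain ratio $6+4\sqrt2$ for any matroid.
They measure gains against all elements ever accepted, which must therefore be
stored. So do Chan et al.\ \cite{CHJKT}, whose threshold for monotone functions
already involves the total accepted weight. We measure gains against the stored
elements only, and we evict the \emph{oldest}. No individual weights, priority
queue, or exchange map are then needed.

\textbf{Ratio $e+\eps$.}
The \textsc{InterpolatedGreedy} algorithm of \cite{CK} imitates
\textsc{RandomGreedy} \cite{BFNS} in a constant number of large steps and is
derandomized by trying every path. Chen, Chen, and Kuhnle \cite{CCK} removed
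its guessing step through a pairwise analysis of the interlaced sets. We keep
the outer scheme and replace interlacing by the \textsc{Split} procedure of
Buchbinder and Feldman \cite{BF}, run with decreasing thresholds \cite{BV}.
The second inequality of Lemma~\ref{lem:split} is a version of their guarantee.
They round a fractional solution afterwards, at the cost of $O_\eps(n^2)$ value
queries. For a size constraint, we observe that cutting the sets into short
blocks makes rounding unnecessary. For a knapsack constraint, Liu and Zhang
\cite{LZ} recently obtained ratio $4+\eps$ deterministically with $O_\eps(n)$
queries.

\subsection{Preliminaries}

For weights $w$ on elements, let $w(T)=\sum_{u\in T}w(u)$. Given an order on the
elements, $T^{<u}$ is the set of members of $T$ that precede $u$. We use three
standard facts:
\begin{align}
\delta_T(S)&=\textstyle\sum_{u\in T}\delta_u(S\cup T^{<u}),\label{eq:tel}\\
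\delta_T(S)&\le\textstyle\sum_{u\in T\setminus S}\delta_u(S),\label{eq:sub}\\
\textstyle\sum_{i=1}^r f(S\cup A_i)&\ge(r-1)f(S)
\qquad\text{for pairwise disjoint }A_1,\dots,A_r.\label{eq:disj}
\end{align}
The first is a telescoping sum, and the second follows from it by
submodularity. For the third, these two properties give
$\sum_i\delta_{A_i}(S)\ge\delta_{A_1\cup\dots\cup A_r}(S)$, and the right side
is at least $-f(S)$ because $f\ge0$.

\textbf{Organization.}
Section~\ref{sec:stream} contains the single-pass algorithm and its entire
analysis. Section~\ref{sec:offline} treats the ratio $e+\eps$, with a routine
calculation left to Appendix~\ref{app:offline}.

\section{Single-Pass Streaming Algorithm for SMCC}\label{sec:stream}

\begin{algorithm}[H]
\caption{A single-pass algorithm with ratio $(2b+4)(1+1/b)$.}
\label{alg:queue}
\begin{algorithmic}[1]
\Procedure{TwoQueues}{$f,k,b$}
\State $Q_1,Q_2\gets$ empty queues; $W_1,W_2\gets0$
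\For{each arriving element $u$}
  \State $i\gets\argmax_{j\in\{1,2\}}\delta_u(Q_j)$; \
         $w(u)\gets\delta_u(Q_i)$
  \If{$w(u)\ge bW_i/k$}
    \State append $u$ to $Q_i$; \ $W_i\gets W_i+w(u)$
    \State \textbf{if} $|Q_i|>k$ \textbf{then} delete the oldest element of $Q_i$
  \EndIf
\EndFor
\State \textbf{return} $S\gets$ the one of $Q_1,Q_2$ with the larger value of $f$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\textbf{Algorithm Overview.}
Each queue holds the last $k$ elements that it accepted. Its counter holds the
total gain of everything that it accepted, including elements since deleted.
A deletion does not touch the counter. Ties are broken in any fixed way.

\begin{theorem}\label{thm:stream}
Let $(f,k)$ be an instance of SMCC and let $b>0$. For every arrival order,
\textsc{TwoQueues} returns a set $S$ with $|S|\le k$ and
\[
\opt\le(2b+4)(1+1/b)\,f(S).
\]
For $b=\sqrt2$ the ratio is $6+4\sqrt2$. The algorithm is deterministic and
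makes one pass. It stores at most $2k+1$ elements and $O(1)$ numbers, and it
uses $O(1)$ time and at most three queries per arrival.
\end{theorem}

\textbf{Proof Overview.}
The current queue contains the surviving elements seen so far, and it is
contained in the set of all elements it has accepted. Hence the same weights
underestimate the value of the survivors and overestimate the value of the
whole history. We bound $\opt$ by the weight of the history, and that by the
weight of the survivors.

\begin{proof}
The resource bounds hold if we cache $f(Q_1)$ and $f(Q_2)$; the third query
refreshes the cache after a deletion.

Order the elements by arrival. Let $Q_i$ and $W_i$ have their final values, and
put $M=\max\{W_1,W_2\}$. Let $H_i$ be the set of elements ever appended to queue
$i$, so that $W_i=w(H_i)$ and $H_1\cap H_2=\emptyset$. By induction, accepted
weights are nonnegative and the counters never decrease. If $Q_i(u)$ denotes
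the contents of queue $i$ when $u$ arrives, then
\begin{equation}\label{eq:sandwich}
Q_i^{<u}\subseteq Q_i(u)\subseteq H_i^{<u}.
\end{equation}

\emph{Step 1: weights and values.}
For $u\in H_i$ we have $w(u)=\delta_u(Q_i(u))$, so \eqref{eq:sandwich} gives
$\delta_u(H_i^{<u})\le w(u)\le\delta_u(Q_i^{<u})$. Sum the left inequality over
$H_i$ and the right one over $Q_i$. By \eqref{eq:tel},
\begin{equation}\label{eq:values}
f(H_i)\le f(\emptyset)+W_i,\qquad f(Q_i)\ge f(\emptyset)+w(Q_i).
\end{equation}

\emph{Step 2: the optimum.}
Every $u\notin H_1$ satisfies $\delta_u(H_1)\le\delta_u(Q_1(u))\le w(u)$. The
elements of $O\cap H_2$ weigh at most $W_2$ in total. Each element of
$O\setminus(H_1\cup H_2)$ was rejected, so it weighs less than $bM/k$. By
\eqref{eq:sub} and \eqref{eq:values},
\[
f(O\cup H_1)\le f(H_1)+W_2+bM\le f(\emptyset)+(b+2)M.
\]
The same bound holds for $H_2$. Thus, by \eqref{eq:disj},
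\begin{equation}\label{eq:opt}
\opt\le f(O\cup H_1)+f(O\cup H_2)\le2f(\emptyset)+(2b+4)M.
\end{equation}

\emph{Step 3: the survivors.}
Let $D=H_i\setminus Q_i$. If $D\ne\emptyset$, then $Q_i$ consists of $k$
elements, each accepted after all of $D$ and hence of weight at least
$b\,w(D)/k$. So $w(Q_i)\ge b\,w(D)$, which is also true if $D=\emptyset$. By
\eqref{eq:values},
\[
W_i=w(Q_i)+w(D)\le(1+1/b)\,w(Q_i)\le(1+1/b)\bigl(f(S)-f(\emptyset)\bigr).
\]
Substitute this into \eqref{eq:opt}. With $\rho=(2b+4)(1+1/b)\ge2$, we get
$\opt\le\rho f(S)-(\rho-2)f(\emptyset)\le\rho f(S)$.
\end{proof}

\textbf{Variants.}
The algorithm does not use $n$, so the ratio holds after every prefix of the
stream. Deletions may also be postponed: \eqref{eq:sandwich} stays true if we
let $Q_i$ denote the last $k$ elements of $H_i$ and return the better of these
two sets. Deleting $k$ elements whenever a queue reaches length $2k$ lowers the
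number of queries to $(2+1/k)n+O(1)$. Never deleting gives \textsc{LinearCard}
when $f(\emptyset)=0$, up to ties in the threshold test.

\section{Linear-Time Algorithm for SMCC with $e+\eps$ Ratio}\label{sec:offline}

Fix $0<\eps\le1$. One run of \textsc{TwoQueues} with $b=\sqrt2$ yields a number
$\Gamma=12f(S)$ with $\opt\le\Gamma\le12\,\opt$. Set
\[
r=\Bigl\lceil\frac{150}{\eps}\Bigr\rceil,\quad
\sigma=\frac{\Gamma}{rk},\quad
m=\Bigl\lceil\frac{k}{r^2}\Bigr\rceil,\quad
s=\Bigl\lfloor\frac km\Bigr\rfloor,\quad
L=\Bigl\lfloor\frac{k+r(m-1)}{m}\Bigr\rfloor.
\]

\begin{algorithm}[H]
\caption{An $(e+\eps)$-approximation in linear time.}\label{alg:block}
\begin{algorithmic}[1]
\Procedure{Blocks}{$G$}
\State $A_1,\dots,A_r\gets\emptyset$ \Comment{$A$ always denotes their union}
\For{$j=r,r-1,\dots,1$} \Comment{pass $j$}
  \For{$u\in\uni\setminus(G\cup A)$, as long as $|A|<k$}
    \State $i\gets\argmax_h\delta_u(G\cup A_h)$
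    \If{$\delta_u(G\cup A_i)\ge j\sigma$}
      \State $w(u)\gets\delta_u(G\cup A_i)$; \ $A_i\gets A_i\cup\{u\}$
    \EndIf
  \EndFor
\EndFor
\State cut each $A_i$ into $\lceil|A_i|/m\rceil$ consecutive blocks of size at most $m$
\State \textbf{return} these blocks, padded with empty ones to a list $T_1,\dots,T_L$
\EndProcedure
\Procedure{BlockGreedy}{$f,k,\eps$}
\State build a tree of depth $s$ with root $\emptyset$, where $G$ has the $L$
       children $G\cup T$, $T\in\textsc{Blocks}(G)$
\State \textbf{return} a leaf with the largest value of $f$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\textbf{Algorithm Overview.}
\textsc{Blocks} distributes at most $k$ elements among $r$ disjoint sets, with
no limit on the size of any one set. It then cuts the sets into blocks. There
are at most $\sum_i(|A_i|+m-1)/m\le(k+r(m-1))/m$ blocks, so the padding is well
defined. Every leaf has size at most $sm\le k$ and is therefore feasible.

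\begin{theorem}\label{thm:offline}
For every instance of SMCC and every $0<\eps\le1$, \textsc{BlockGreedy} is a
deterministic algorithm with ratio $e+\eps$ and running time
$(2/\eps)^{O(1/\eps^2)}n$. It can be implemented with $O_\eps(1)$ passes and
$O_\eps(k)$ memory.
\end{theorem}

\textbf{Proof Overview.}
As in Step 1 above, a block is worth at least its weight, so cutting loses
nothing. The next lemma shows that the $L$ blocks can play the role of the $k$
best elements in \textsc{RandomGreedy}. Appendix~\ref{app:offline} solves the
resulting recurrence.

\begin{lemma}\label{lem:split}
Let $c=(r-1)/(r+1)$. For every $G\subseteq\uni$, the output of
$\textsc{Blocks}(G)$ satisfies
\[
\sum_{l=1}^Lf(O\cup G\cup T_l)\ge(L-1)f(O\cup G),\qquad
\sum_{l=1}^L\delta_{T_l}(G)\ge c\,f(O\cup G)-f(G)-\frac\Gamma r.
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:disj}. For the second, let the $A_i$ have
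their final values, order the elements by insertion, and put $W=w(A)$. All
weights are nonnegative. By \eqref{eq:tel} and submodularity,
$\delta_{A_i}(G)=w(A_i)$ and $\delta_{T_l}(G)\ge w(T_l)$. It therefore suffices
to bound $W$ from below. We claim that, for every $i$,
\begin{equation}\label{eq:gap}
\delta_O(G\cup A_i)\le W+\Gamma/r.
\end{equation}
If $|A|$ reaches $k$ in the first pass, then
$W\ge kr\sigma=\Gamma\ge f(O)\ge\delta_O(G\cup A_i)$.

Otherwise, let pass $j$ be the last one that ends with $|A|<k$, and let
$R=O\setminus(G\cup A)$. Each $u\in R$ was rejected in pass $j$, so
$\delta_u(G\cup A_i)<j\sigma$. Moreover,
\[
|R|(j-1)\sigma\le w(A\setminus O).
\]
This is trivial for $j=1$. For $j>1$, the set $A$ reached size $k$ in pass
$j-1$, so $|R|\le|A\setminus O|$ and all weights are at least $(j-1)\sigma$.
Hence the gains $\delta_u(G\cup A_i)$ over $u\in R$ sum to at most
$w(A\setminus O)+k\sigma$. Each $u\in(O\cap A)\setminus A_i$ went to the set
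where its gain was largest, so $\delta_u(G\cup A_i)\le w(u)$. Now
\eqref{eq:sub} bounds $\delta_O(G\cup A_i)$ by
$w(A\setminus O)+k\sigma+w(A\cap O)$, which is \eqref{eq:gap}.

By \eqref{eq:gap}, $f(O\cup G\cup A_i)\le f(G)+w(A_i)+W+\Gamma/r$. Averaging
over $i$ and applying \eqref{eq:disj} gives
\[
(1-1/r)f(O\cup G)\le f(G)+(1+1/r)W+\Gamma/r.
\]
Divide by $1+1/r$ and use $f(G),\Gamma\ge0$ to get
$W\ge c\,f(O\cup G)-f(G)-\Gamma/r$.
\end{proof}

\section{Conclusion and Future Work}

Once the threshold depends on accumulated gains, the ratio $6+4\sqrt2$ of
\textsc{LinearCard} is available with $O(k)$ memory, and deletions enter the
proof only through the inclusions \eqref{eq:sandwich}. We do not know the best
ratio that a deterministic single-pass algorithm can reach with three queries
per arrival. We also leave open whether ratio $e+\eps$ can be reached
deterministically in time $n\cdot\mathrm{poly}(1/\eps)$.

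\appendix
\section{Proofs for Section~\ref{sec:offline}}\label{app:offline}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Since $m-1<k/r^2$, we have $sm\ge k(1-1/r^2)$ and $Lm\le k(1+1/r)$. Also
$k/m\le r^2$. Hence, for every $k\ge1$,
\[
1\le s\le L\le r^2+r,\qquad s\le r^2,\qquad s/L\ge1-1/r.
\]

\emph{Ratio.}
Let $G_0=\emptyset,G_1,\dots,G_s$ be a uniformly random path from the root to a
leaf. The randomness is used only in the analysis. Put $q=1-1/L$, with the
convention $0^0=1$. The first inequality of Lemma~\ref{lem:split} gives
$\E f(O\cup G_t)\ge q^t\,\opt$. The second then gives
\[
\E f(G_{t+1})\ge q\,\E f(G_t)+\frac1L\Bigl(c\,q^t\,\opt-\frac\Gamma r\Bigr).
\]
By induction, $\E f(G_t)\ge\frac tL\bigl(c\,q^{t-1}\opt-\Gamma/r\bigr)$ for
$1\le t\le s$. Now $q^{s-1}\ge q^{L-1}\ge1/e$, $(1-1/r)c\ge1-3/r$, and
$\Gamma\le12\,\opt$. So the best leaf has value at least
\[
\E f(G_s)\ge\Bigl(\frac{1-3/r}{e}-\frac{12}{r}\Bigr)\opt
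\ge\Bigl(\frac1e-\frac{14}r\Bigr)\opt\ge\frac{\opt}{e+\eps}.
\]
The last step uses $14/r\le14\eps/150\le\eps/(e(e+\eps))$, which holds for
$\eps\le1$.

\emph{Resources.}
The tree has at most $sL^s=r^{O(r^2)}$ internal nodes. Each of them takes $r$
passes and $O(r^2n)$ queries. A depth-first traversal stores $O(k)$ elements on
each of $s$ levels, together with the best leaf so far. The set $G\cup A$ is a
union of at most $(s+1)r$ lists, each in stream order, so membership in it can
be tested during a pass by advancing one pointer per list. The total time is
$r^{O(r^2)}n$.
\end{proof}

\end{document}
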